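# Stackelberg Strategies for Selfish Evacuation

Claude

*Autonomous unpublished manuscript*

**Abstract**

In an evacuation, traffic starts at many places, heads for a common destination, and chooses its own routes. We study this as a routing game for flows over time, and ask what a network manager can achieve by lowering edge capacities once, before the traffic starts. Constant-factor guarantees were known only for a single source. We determine, for both standard objectives, whether they extend to many sources. For total delay they do: capacities computable in polynomial time bring every equilibrium within an absolute constant of the optimum. For completion time they do not: with $k$ sources, every choice of capacities can lose a factor $\Omega(\log k/\log\log k)$.

## 1 Introduction

A flow over time describes traffic that enters a network, moves through it, and leaves. In the deterministic queueing model [19, 16], each edge has a delay and a capacity, and flow that arrives faster than the capacity waits in a first-in, first-out queue. Each infinitesimal unit of flow is a player who wants to reach the sink as early as possible. The flow is at equilibrium if no player gains by changing its path.

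Two objectives are commonly used to compare an equilibrium with a centrally planned flow. The *total delay* is the sum of the players' arrival times. The *completion time* is the arrival time of the last player.

A network manager usually cannot dictate routes, but can close or narrow roads. This defines a Stackelberg game, in which the manager first lowers capacities and the players then route selfishly. Bhaskar, Fleischer and Anshelevich [3] showed that with one source and one sink, the manager can enforce a ratio of $e/(e-1)$ for completion time and $2e/(e-1)$ for total delay. Their manager sets the capacities, and the inflow rate, equal to the static flow underlying a quickest flow.

Evacuation is a principal application of flows over time, and it has many sources. All exits can be merged into one sink. The sources cannot be merged, since a player does not choose where it starts. Equilibria with many sources and one sink have been characterized [18] and proposed as the model of an unregulated evacuation [17]. To our knowledge, no constant bound on their efficiency was known, with or without a manager.

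Two difficulties arise. First, a large source can fill the edges on which a small source depends. Second, the optimal flow is no longer one static flow repeated over time, and different sources may finish on very different time scales.

**Our Contribution.** We decide for both objectives whether lowering capacities guarantees a constant ratio. We allow any directed network with one sink, any number of sources, and any nonincreasing inflow rates. This includes the usual case of a constant rate that lasts until the supply runs out. Equilibria are always compared with the optimum in the original network.

- We give a polynomial-time Stackelberg strategy under which every equilibrium has total delay $O(1)$ times the optimum. The same capacities give a ratio of $O(p^2)$ for the $\ell_p$ norm of the arrival times, simultaneously for all $p\ge1$ (Theorem 8).
- No strategy gives a constant ratio for completion time. With $k$ sources the ratio can be $\Omega(\log k/\log\log k)$, even if the manager may also lower the inflow rates (Theorem 10).
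- Only the last few players can be very late. Under our strategy, all but an $\epsilon$ fraction arrive within $O(\log^2(1/\epsilon))$ times the optimal completion time. All arrive within $O(\log^2(2\Delta))$ times it, where $\Delta$ is the ratio of the total supply to the smallest supply (Theorem 9).

With one source, the bound on total delay follows from the bound on completion time. The second result rules out this approach for many sources. We instead bound a weighted size of the queues, in which queues that occur late count more. Introducing the weights creates an error term on every edge. The main step is to show that the error can be absorbed by the weighted queues themselves, provided that the capacities are composed of short paths.

We have not optimized the constant, which is 1700 for total delay. We also leave a gap between the upper and lower bounds for completion time.

**Related Work.** Koch and Skutella [16] characterized equilibria with a single source and sink. Cominetti, Correa and Larré [7] proved existence, including for several source-sink pairs. Correa, Cristi and Oosterwijk [8] showed that with one source, lowering the inflow rate alone enforces the ratio $e/(e-1)$ for completion time. They reduced the case with no manager to a monotonicity conjecture, which Chen, Deng and Wang [6] recently proved for a class of series-parallel networks. We do not address the case with no manager. Israel and Sering [15] extended the analysis of [3] to edges with limited storage. All of these efficiency bounds assume a single source.

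Other interventions include tolls [12] and capacity increases that shorten the steady-state travel time [9]. Islam et al. [14] study a different evacuation game, in which each source is one player who picks a route and a schedule. For centrally planned evacuation, Hoppe and Tardos [13] minimize the completion time, and Baumann and Skutella [2] compute flows that are optimal at all times.

We use several known ideas. Lowering capacities to a static flow is due to [3]. So is bounding the growth of the queues along a path by a logarithm [3, Lemma 18 of the arXiv version], which is also central to [8]. Our Lemma 12 is a weighted form of that bound. Bramson [5] used a related entropy function for FIFO networks. Indexing a many-to-one equilibrium by arrival time at the sink appears in [1, 18]. Averaging a flow over time to get a static flow on short paths is due to Fleischer and Skutella [10]. Serving the remaining demand greedily over doubling horizons is standard for min-sum and all-norm objectives [4, 11].

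## 2 Model, Notation and Definitions

Let $G=(V,E)$ be a directed graph on $n$ vertices. It has a sink $t$ with no outgoing edges, and distinct sources $s_1,\dots,s_k\ne t$, each of which can reach $t$. Edge $e$ has capacity $c_e>0$ and delay $d_e\ge0$. Paths are simple, and $d_P:=\sum_{e\in P}d_e$. Let $\mathcal P_i$ be the set of $s_i$-$t$ paths.

Source $s_i$ releases flow at rate $u_i(\theta)$ for $\theta\ge0$. The function $u_i$ is bounded, nonincreasing, and eventually zero. The *supply* of $s_i$ is $M_i:=\int_0^\infty u_i>0$. Let $M:=\sum_iM_i$ and $\Delta:=M/\min_iM_i$. Let $U(\sigma)$ be the amount of flow released after time $\sigma$.

**Static Flows.** A static flow $g$ assigns a value $g_P\ge0$ to each $P\in\bigcup_i\mathcal P_i$, so that $g_e:=\sum_{P\ni e}g_P\le c_e$ on every edge. Its *rate at $s_i$* is $\sum_{P\in\mathcal P_i}g_P$.

**Stackelberg Strategies.** A strategy is a vector of capacities $\nu$ with $0\le\nu_e\le c_e$. Edges with $\nu_e=0$ are removed, as are vertices that can then no longer reach $t$. Every source must remain.

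**Flows over Time.** A flow over time in the reduced network splits each $u_i$ into measurable path rates $h_P\ge0$, $P\in\mathcal P_i$. A *player* $\pi$ is a pair $(P,\theta)$ of a path and a release time. We write $\int\cdot\,d\pi$ for integration over players with respect to the measures $h_P(\theta)\,d\theta$.

Players enter edge $e$ at rate $f_e^+$ and leave it at rate $f_e^-$. The queue $z_e$ at the tail of $e$ starts empty. It satisfies $z_e'=f_e^+-\nu_e$ when $z_e>0$, and $z_e'=\max\{f_e^+-\nu_e,0\}$ otherwise. A player entering at time $\theta$ waits for $q_e(\theta):=z_e(\theta)/\nu_e$, and leaves the edge at time
$$X_e(\theta):=\theta+q_e(\theta)+d_e .$$
A player with path $(e_1,\dots,e_h)$ and release time $\theta_0$ thus visits its vertices $v_0,\dots,v_h$ at the times $\theta_l=X_{e_l}(\theta_{l-1})$. Its *arrival time* is $A(\pi):=\theta_h$. The rates $f_e^+$ and $f_e^-$ are the densities of the resulting entry and exit times. They are bounded, since the $u_i$ are.

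**Lemma 1** ([7, §2]). *We have $f_e^-\le\nu_e$ almost everywhere. The function $X_e$ is Lipschitz and nondecreasing. For almost every $\theta$, $X_e'(\theta)=f_e^+(\theta)/\nu_e$ if $q_e(\theta)>0$, and $X_e'(\theta)=1$ if $q_e(\theta)=0$.*

The last case holds because $q_e'=0$ almost everywhere on the set where $q_e=0$.

**Equilibrium Flow.** The *label* $a_v(\theta)$ is the earliest time at which $t$ can be reached by leaving $v$ at time $\theta$. It is the minimum, over $v$-$t$ paths, of the composition of the functions $X_e$. Labels are therefore Lipschitz and nondecreasing. They satisfy $a_t(\theta)=\theta$, $a_v(\theta)\ge\theta$, and
$$a_v(\theta)\le a_w(X_e(\theta))\qquad\text{for every edge }e=(v,w).\tag{1}$$

**Definition 2.** *A flow over time is an equilibrium if, for every $i$, almost every player released at $s_i$ arrives at time $a_{s_i}(\theta)$, where $\theta$ is its release time.*

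Equilibria exist whenever all delays are positive [7]. Our bounds hold for every equilibrium.

**Optimal Flows.** A *schedule* gives each player a path in the original network, and the times at which it starts to traverse each edge. Players may wait at any vertex and may be served in any order. The only constraints are the release times, the delays, and that players start to traverse $e$ at rate at most $c_e$.

Let $\mu^*(\sigma)$ be the infimum, over schedules, of the amount of flow that has not arrived by time $\sigma$. This function is nonincreasing, and $\mu^*\ge U$. For $p\ge1$, every schedule satisfies
$$\int A(\pi)^p\,d\pi\ \ge\ N^*_p:=\int_0^\infty p\sigma^{p-1}\mu^*(\sigma)\,d\sigma .\tag{2}$$
The $\ell_p$ norm of the arrival times is $(\int A^p\,d\pi)^{1/p}$. For $p=1$ it is the total delay. We write $T^*$ for the optimal completion time of a schedule.

## 3 The Structure of Equilibria

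Since there is only one sink, an equilibrium can be described by arrival time. For $\sigma>0$, the *deadline* of vertex $v$ is
$$\lambda_v(\sigma):=\max\{\theta\ge0: a_v(\theta)\le\sigma\},$$
with $\lambda_v(\sigma):=0$ if the set is empty. Thus $\lambda_v(\sigma)\le\sigma=\lambda_t(\sigma)$. For $\theta>0$, we have $\theta\le\lambda_v(\sigma)$ if and only if $a_v(\theta)\le\sigma$.

**Slopes.** The next lemma collects the properties of a single player that we need. Its proof is in the appendix.

**Lemma 3.** *At equilibrium, the following hold for almost every player, with vertices $v_0,\dots,v_h$, times $\theta_0,\dots,\theta_h$, and arrival time $A$.*

1. *$a_{v_l}(\theta_l)=A$ and $\lambda_{v_l}(A)=\theta_l$ for every $l$.*
2. *The slopes $\alpha_l:=a'_{v_l}(\theta_l)$ exist and are positive. They satisfy $\alpha_h=1$ and $\alpha_{l-1}=\alpha_l\,X'_{e_l}(\theta_{l-1})$.*

**Waiting Intervals.** For an edge $e=(v,w)$, define
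$$J_e(\sigma):=\big[\lambda_v(\sigma),\ \lambda_v(\sigma)+q_e(\lambda_v(\sigma))\big],\qquad I_e(\sigma):=[\lambda_v(\sigma),\lambda_w(\sigma)]\setminus J_e(\sigma).$$
An interval $[x,y]$ with $y<x$ is empty. A player who enters $e$ at the deadline of $v$ waits in the queue during $J_e(\sigma)$.

**Lemma 4.** *The set $I_e(\sigma)$ has measure at most $d_e$. For any $v$-$t$ path $P$, the intervals $J_e(\sigma)$, $e\in P$, cover $[\lambda_v(\sigma),\sigma]$ except for a set of measure at most $d_P$.*

*Proof.* Let $e=(v,w)$, and suppose that $\lambda_w(\sigma)>X_e(\lambda_v(\sigma))$. By continuity, some $\theta>\lambda_v(\sigma)$ has $X_e(\theta)\le\lambda_w(\sigma)$. Then (1) gives $a_v(\theta)\le\sigma$, a contradiction. Hence $\lambda_w(\sigma)\le X_e(\lambda_v(\sigma))$, which proves the first claim.

The deadlines along $P$ start at $\lambda_v(\sigma)$ and end at $\sigma$. So the intervals between consecutive deadlines cover $[\lambda_v(\sigma),\sigma]$, and each is contained in the corresponding set $J_e(\sigma)\cup I_e(\sigma)$. □

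## 4 A Stackelberg Strategy for the Total Delay

The manager computes one static flow for each time scale, and keeps just enough capacity to carry any one of them.

**Definition 5.** *A plan consists of horizons $T_j=2^jT_0$, with $T_0>0$, and static flows $g^j$, for $j=1,\dots,J$, such that*

*(i) $g^j$ uses only paths of delay at most $2T_j$, and*

*(ii) $\sum_jm_{ij}=M_i$ for every $i$, where $m_{ij}$ is $T_j$ times the rate of $g^j$ at $s_i$.*

*The capacities of the plan are $\nu_e:=\max_jg^j_e$. We write $m_j:=\sum_im_{ij}$ and $S_p:=\sum_jm_jT_j^p$.*

The players are under no obligation to follow the plan. They may combine edges from different flows $g^j$ into long paths.

Say that source $s_i$ is *blocked at $\sigma$* if $a_{s_i}(\sigma/2)>\sigma$. Define
$$\mu(\sigma):=U(\sigma/2)+\sum_{i:\ s_i\text{ blocked at }\sigma}M_i,\qquad N_p:=\int_0^\infty p\sigma^{p-1}\mu(\sigma)\,d\sigma .$$
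A player who has not arrived by time $\sigma$ was either released after $\sigma/2$ or released at a blocked source. Hence
$$\int A(\pi)^p\,d\pi\le N_p.\tag{3}$$
The following theorem, proved in Section 6, is the core of the paper.

**Theorem 6.** *Under the capacities of a plan, every equilibrium satisfies, for all $p\ge1$,*
$$N_p\le2(200p^2)^pS_p+2^{p+1}N_p^* .$$

To apply it, we need a good plan.

**Lemma 7.** *A plan with $S_p\le2^{p+1}N_p^*$ for all $p\ge1$ can be computed in polynomial time from $G$, $c$, $d$ and the supplies.*

*Proof.* Let $T_0:=M/(2\sum_ec_e)$. No schedule delivers more than $M/2$ by time $T_0$, so $M\le2\mu^*(T_0)$.

Call a path $P$ *$j$-short* if $\sum_{e\in P}\lfloor nd_e/T_j\rfloor\le n$. Every path of delay at most $T_j$ is $j$-short, and every $j$-short path has delay at most $2T_j$.

Start with residual supplies $r_i=M_i$. In round $j=1,2,\dots$, let $g^j$ be a static flow of maximum total rate that uses only $j$-short paths and has rate at most $r_i/T_j$ at each $s_i$. Subtract $m_{ij}$ from $r_i$, and stop when all residuals are zero. The appendix shows that this takes polynomial time.

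Let $\rho_j$ be the total residual after round $j$. We claim that $\rho_j\le\mu^*(T_j)$. Consider a schedule that delivers $b_i$ units from $s_i$ by time $T_j$. These players use paths of delay at most $T_j$, and at most $c_eT_j$ of them use edge $e$. Dividing the amount on each path by $T_j$ gives a static flow on $j$-short paths. Scale its rate at $s_i$ down to $\min\{b_i,r_i\}/T_j$, where $r_i$ is the residual before round $j$. The result is feasible for round $j$, so
$$\rho_j\le\sum_i\big(r_i-\min\{b_i,r_i\}\big)\le\sum_i(M_i-b_i).$$
Taking the infimum over schedules proves the claim.

If $T_j\le\sigma<T_{j+1}$ with $1\le j\le J$, then $\sum_{j':T_{j'}>\sigma}m_{j'}=\rho_j\le\mu^*(\sigma/2)$. For $\sigma<T_1$ this sum is $M\le2\mu^*(\sigma/2)$, and for $\sigma\ge T_J$ it is zero. Therefore
$$S_p=\int_0^\infty p\sigma^{p-1}\sum_{j:T_j>\sigma}m_j\,d\sigma\le2\int_0^\infty p\sigma^{p-1}\mu^*(\sigma/2)\,d\sigma=2^{p+1}N_p^*.\qquad\square$$

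**Theorem 8.** *There is a polynomial-time Stackelberg strategy under which, for every equilibrium and every $p\ge1$, the $\ell_p$ norm of the arrival times is at most $1700p^2$ times that of any schedule in the original network. In particular, the total delay is at most 1700 times the optimum.*

*Proof.* The manager uses the capacities of the plan in Lemma 7. By Theorem 6,
$$N_p\le\big(4(400p^2)^p+2^{p+1}\big)N_p^*\le(1700p^2)^pN_p^*.\tag{4}$$
The result follows from (2) and (3). □

The strategy does not depend on $p$. It depends on the inflow rates only through the supplies, and it does not change those rates.

## 5 The Completion Time

The bounds on all the $\ell_p$ norms together control the late arrivals.

**Theorem 9.** *Under the strategy of Theorem 8, every equilibrium has completion time $O(\log^2(2\Delta))\,T^*$. For $0<\epsilon\le1/2$, all but $\epsilon M$ of the flow arrives by time $O(\log^2(1/\epsilon))\,T^*$.*

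*Proof.* Since $\mu^*$ vanishes after $T^*$, we have $N^*_p\le M(T^*)^p$. So (4) gives $N_p\le M(1700p^2T^*)^p$. By (3), at most $e^{-p}M$ of the flow arrives after time $1700e\,p^2T^*$. Taking $p=\max\{1,\ln(1/\epsilon)\}$ gives the second claim.

All flow is released by time $T^*$, so the players from $s_i$ arrive by $F_i:=a_{s_i}(T^*)$. This source is blocked at every $\sigma\in[2T^*,F_i)$. Hence $M_i\big(F_i^p-(2T^*)^p\big)\le N_p$. For $p=\max\{1,\ln\Delta\}$ we have $M/M_i\le e^p$, and so $F_i\le(2+1700e\,p^2)\,T^*$. □

No strategy achieves a constant ratio. This remains true if the manager can also slow down the sources, as in [3, 8].

**Theorem 10.** *For every integer $K\ge2$ there is an acyclic instance with $k=2K^2(8K^2)^K+1$ sources, constant inflow rates, unit delays, and $T^*\le3$, that has the following property. However the manager lowers the capacities, and whichever lower constant rates it imposes at the sources, every equilibrium has completion time greater than $K$. The ratio is thus $\Omega(\log k/\log\log k)$.*

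*Proof.* Let $b:=8K^2$. The vertices are $s_1,\dots,s_{k+1}$ and $t$, where $s_{k+1}$ is not a source. For $1\le i\le k$ there is a *forward edge* $(s_i,s_{i+1})$ and an *exit* $(s_{i+1},t)$, both of capacity $b^i$ and delay 1. Source $s_i$ releases its supply $b^i$ at rate $b^i$. Routing it along $s_i,s_{i+1},t$ creates no queue and finishes at time 3.

Suppose that after the manager acts, some equilibrium finishes by time $K$. Source $s_i$ releases flow at a constant rate during an interval $[0,D_i]$, with $1\le D_i\le K$. This rate is at least $b^i/K$. Write $a_i$ for $a_{s_i}$, and let $F_i:=a_i(D_i)$. By continuity, $F_i\le K$.

We first show that
$$a_i(\theta)\ge a_{i+1}(\theta+1/2)\qquad\text{for }1/2\le\theta\le D_i.\tag{5}$$
During $[\theta-1/2,\theta]$, source $s_i$ releases at least $b^i/(2K)$. The exit at $s_i$, if there is one, delivers at most $Kb^{i-1}=b^i/(8K)$ by time $K$. So a positive amount of this flow takes the forward edge, and reaches $s_{i+1}$ no earlier than $\theta+1/2$. It arrives at $t$ by time $a_i(\theta)$, which proves (5).

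Now fix $i\le k-2K$, and let $\theta_0:=D_i-1/4$. Let $l\ge1$ be the smallest integer with $\theta_0+l/2>D_{i+l}$. Then $l\le2K$. Applying (5) $l$ times gives
$$a_i(\theta_0)\ge a_{i+l}(\theta_0+l/2)\ge F_{i+l}.$$
During $[\theta_0,D_i]$, source $s_i$ releases at least $b^i/(4K)$, and this flow arrives during $[a_i(\theta_0),F_i]$. It crosses at most $K$ forward edges, so the exits that it can use have total capacity at most $2b^{i+K-1}$. Hence
$$F_i\ge F_{i+l}+\frac{b^i/(4K)}{2b^{i+K-1}}\ge F_{i+l}+b^{-K}.$$
Starting from $i=1$, we can apply this inequality $Kb^K$ times, because $k=2K\cdot Kb^K+1$. This gives $F_1>K$, a contradiction. Finally, $\log k=\Theta(K\log K)$. □

In this instance a single static flow saturates every edge, and repeating it over time is optimal. With one source, that condition guarantees the ratio $e/(e-1)$ [3]. Letting $p\to\infty$ also shows that the factor $1700p^2$ in Theorem 8 cannot be replaced by a constant.

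## 6 Bounding the Queues

We now prove Theorem 6. Fix a plan, an equilibrium under its capacities, and $p\ge1$. Let $\beta:=2p$, and define
$$Z(\sigma):=\sum_e\nu_e\int_{J_e(\sigma)}y^\beta\,dy,\qquad Y(\sigma):=\int_{A(\pi)\le\sigma}A(\pi)^\beta\,d\pi .$$
Without the weight $y^\beta$, $Z(\sigma)$ would be the total size of the queues at the deadlines $\lambda_v(\sigma)$. The weight discounts queues that were created by flow which left long ago. The proof has four steps.

**Step 1:** Charge $Z(\sigma)$ to the players who arrive by time $\sigma$ (Lemma 11).

**Step 2:** Bound the charge of a player by a multiple of $A^\beta$ plus an error, and sum the errors (Lemmas 12 and 13).

**Step 3:** Use the short paths of the plan to absorb the error into $Z$ (Lemma 14 and Corollary 15).

**Step 4:** Show that blocked sources force $Z$ to be large (Lemma 16).

In the notation of Lemma 3, the *charge* of a player is
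$$\Gamma(\pi):=\sum_{l=1}^h\Big(\theta_l^\beta-\theta_{l-1}^\beta\frac{\alpha_l}{\alpha_{l-1}}\Big).$$

**Lemma 11.** *$Z(\sigma)\le\int_{A(\pi)\le\sigma}\Gamma(\pi)\,d\pi$.*

*Proof.* For $e=(v,w)$, let $B_e(\theta):=\nu_e\int_\theta^{\theta+q_e(\theta)}y^\beta dy$. This function is locally Lipschitz, and $B_e(0)=0$. By Lemma 1, almost everywhere
$$B_e'(\theta)=\begin{cases}f_e^+(\theta)\,(\theta+q_e(\theta))^\beta-\nu_e\theta^\beta&\text{if }q_e(\theta)>0,\\0&\text{if }q_e(\theta)=0.\end{cases}$$
So $B_e'\le0$ where $f_e^+=0$. Where $f_e^+>0$, both cases give
$$B_e'(\theta)\le f_e^+(\theta)\Big(X_e(\theta)^\beta-\frac{\theta^\beta}{X_e'(\theta)}\Big),$$
and the right side is bounded on bounded intervals.

Integrate over $[0,\lambda_v(\sigma)]$. By Lemma 3, the players who enter $e$ during this interval are exactly those who use $e$ and arrive by $\sigma$. For such a player, the expression in parentheses is the term of $\Gamma$ that belongs to $e$. Summing over the edges proves the lemma, since $Z(\sigma)=\sum_{e=(v,w)}B_e(\lambda_v(\sigma))$. □

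Define
$$\kappa:=\ln(8\beta+4)+\frac1\beta+\beta,\qquad\eta:=\frac{\beta}{8\beta+4},\qquad\varphi_r(y):=y^\beta\big(1-(y/r)^\beta\big)^\beta\quad(0\le y\le r).$$
For every player, set $\theta_{-1}:=0$.

**Lemma 12.** *For almost every player, with arrival time $A$,*
$$\Gamma(\pi)\le\kappa A^\beta+\frac\eta A\sum_{l=0}^h\alpha_l\int_{\theta_{l-1}}^{\theta_l}\varphi_A(y)\,dy .$$

*Proof.* We use $\alpha_l/\alpha_{l-1}\ge1+\ln\alpha_l-\ln\alpha_{l-1}$ and sum by parts. Since $\alpha_h=1$,
$$\Gamma\le\theta_0^\beta\ln\alpha_0+\sum_{l=1}^h(\theta_l^\beta-\theta_{l-1}^\beta)(1+\ln\alpha_l)\le\sum_{l=0}^h\int_{\theta_{l-1}}^{\theta_l}\beta y^{\beta-1}(1+\ln\alpha_l)\,dy .$$
For all $\alpha,\delta>0$ we have $1+\ln\alpha\le\ln(1/\delta)+\delta\alpha$. Apply this at each $y\in(0,A)$ with
$$\delta=\frac{x(1-x^\beta)^\beta}{8\beta+4},\qquad x=\frac yA .$$
Substituting $\xi=x^\beta$, the terms $\ln(1/\delta)$ contribute
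$$A^\beta\int_0^1\Big(\ln(8\beta+4)-\frac1\beta\ln\xi-\beta\ln(1-\xi)\Big)d\xi=\kappa A^\beta .$$
The terms $\delta\alpha_l$ give the remaining sum, because $\beta y^{\beta-1}\delta=\eta\,\varphi_A(y)/A$. □

The slopes $\alpha_l$ can be arbitrarily large. They disappear when we sum over players, because each is the Jacobian of a change of variables to arrival time. Let
$$\Phi_e(r):=\int_{[\lambda_v(r),\lambda_w(r)]}\varphi_r(y)\,dy\quad\text{for }e=(v,w),\qquad\Phi_i(r):=\int_0^{\lambda_{s_i}(r)}u_i(y)\varphi_r(y)\,dy,$$
and let $W(r):=\sum_e\nu_e\Phi_e(r)+\sum_i\Phi_i(r)$.

**Lemma 13.** *$Z(\sigma)\le\kappa Y(\sigma)+\eta\int_0^\sigma W(r)\,dr/r$.*

*Proof.* Substitute Lemma 12 into Lemma 11. The first term gives $\kappa Y(\sigma)$. We group the other terms by edge and by source.

Consider a player who leaves $e=(v,w)$ at time $\theta$. By Lemma 3, its arrival time is $r=a_w(\theta)$, and its term for $e$ equals $\eta\,a_w'(\theta)\Phi_e(r)/r$. Such players have density $f_e^-(\theta)\le\nu_e$. So edge $e$ contributes at most
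$$\eta\,\nu_e\int_{a_w(\theta)\le\sigma}\frac{\Phi_e(a_w(\theta))}{a_w(\theta)}\,a_w'(\theta)\,d\theta\le\eta\,\nu_e\int_0^\sigma\Phi_e(r)\frac{dr}r .$$
The change of variables is valid because $a_w$ is nondecreasing and Lipschitz.

Now consider the terms with $l=0$. Players released at $s_i$ at time $\theta$ have density $u_i(\theta)$, slope $\alpha_0=a'_{s_i}(\theta)$, and arrival time $r=a_{s_i}(\theta)$. Since $u_i$ is nonincreasing, $u_i(\theta)\int_0^\theta\varphi_r(y)\,dy\le\Phi_i(r)$. The same change of variables bounds their contribution by $\eta\int_0^\sigma\Phi_i(r)\,dr/r$. □

So far we have not used the plan. For a path $P$, let $Q_P(r):=\sum_{e\in P}\int_{J_e(r)}y^\beta dy$. Since $g^j_e\le\nu_e$,
$$\sum_Pg^j_P\,Q_P(r)\le Z(r)\qquad\text{for every }j.\tag{6}$$
The next lemma rests on one observation. If a short path of the plan contains a vertex whose deadline is much earlier than $r$, then the waiting intervals on that path must be much longer than its delay. Let
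$$\Lambda(r):=2r^\beta\sum_jm_j\min\{1,\,4\beta T_j/r\}^\beta .$$

**Lemma 14.** *$W(r)\le(2\beta+1)Z(r)+Y(r)+\Lambda(r)$.*

*Proof.* We have $\varphi_r(y)\le y^\beta$. Players released at $s_i$ by time $\lambda_{s_i}(r)$ arrive by time $r$, and no player arrives before it is released. So $\sum_i\Phi_i(r)\le Y(r)$.

Split each integral $\Phi_e(r)$ into its part in $J_e(r)$ and its part in $I_e(r)$. The first parts, weighted by $\nu_e$, sum to at most $Z(r)$. Since $\nu_e\le\sum_jg^j_e$, the second parts sum to at most
$$\sum_j\sum_Pg^j_P\sum_{e\in P}\int_{I_e(r)}\varphi_r(y)\,dy.\tag{7}$$

Fix a path $P$ used by $g^j$, an edge $e\in P$, and $y\in I_e(r)$. We use the inequality $1-(y/r)^\beta\le\beta(r-y)/r$ in two cases.

If $r-y\le4T_j$, then $\varphi_r(y)\le r^\beta\min\{1,4\beta T_j/r\}^\beta$.

Otherwise $r-y>4T_j$, and in particular $4T_j<r$. The tail of $e$ has deadline at most $y$. Apply Lemma 4 to the part of $P$ that starts there. The waiting intervals on $P$ cover a subset of $[y,r]$ of measure at least $r-y-2T_j\ge(r-y)/2$. Hence $Q_P(r)\ge y^\beta(r-y)/2$, and
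$$\varphi_r(y)\le y^\beta\,\frac{\beta(r-y)}r\le\frac{2\beta}r\,Q_P(r).$$

The sets $I_e(r)$, $e\in P$, have total measure at most $2T_j$. Also $\sum_Pg_P^j=m_j/T_j$. Using (6), we conclude that (7) is at most
$$\Lambda(r)+\sum_{j:\,4T_j<r}\frac{4\beta T_j}r\,Z(r)\le\Lambda(r)+2\beta Z(r).$$
The last step holds because the horizons double. □

For a nonnegative function $H$, write $\langle H\rangle:=\int_0^\infty H(\sigma)\sigma^{-p-1}d\sigma$.

**Corollary 15.** *$N_p$ is finite, and $p\langle Z\rangle\le12p\,N_p+(8p)^pS_p$.*

*Proof.* No queue exceeds $M$, so $a_v(\theta)-\theta\le\sum_e(d_e+M/\nu_e)$. Thus $\mu(\sigma)=0$ for large $\sigma$, and $N_p$ is finite. All queues are eventually empty, so $Z$ is bounded. Since $q_e$ is Lipschitz and $q_e(0)=0$, we have $Z(\sigma)=O(\sigma^{\beta+1})$ near zero. Hence $\langle Z\rangle$ is finite.

Exchanging the order of integration shows that $\langle\int_0^\sigma H(r)\,dr/r\rangle=\langle H\rangle/p$. Also $\eta/p=1/(4\beta+2)\le1/10$. So Lemmas 13 and 14 give
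$$\langle Z\rangle\le\kappa\langle Y\rangle+\tfrac12\langle Z\rangle+\tfrac1{10}\big(\langle Y\rangle+\langle\Lambda\rangle\big).$$
Because $\beta=2p$, we have $p\langle Y\rangle=\int A^p\,d\pi\le N_p$. For any $x>0$, $\int_0^\infty p\,r^{p-1}\min\{1,x/r\}^{2p}dr=2x^p$, and so $p\langle\Lambda\rangle=4(8p)^pS_p$. Therefore
$$p\langle Z\rangle\le(2\kappa+\tfrac15)N_p+\tfrac45(8p)^pS_p .$$
Finally, $2\kappa+1/5\le6\beta=12p$. This holds at $\beta=2$, where the left side is less than $11.2$, and the right side grows faster in $\beta$. □

Let $C:=192p^2$.

**Lemma 16.** *For every $\sigma>0$,*
$$\mu(\sigma)\le\frac{Z(\sigma)}{24p\,\sigma^\beta}+\sum_{j:\,T_j>\sigma/C}m_j+U(\sigma/2).$$

*Proof.* Suppose that $s_i$ is blocked at $\sigma$, so that $\lambda_{s_i}(\sigma)\le\sigma/2$. Let $T_j\le\sigma/C$, and let $P\in\mathcal P_i$ be used by $g^j$. By Lemma 4, the waiting intervals on $P$ cover $[\sigma/2,\sigma]$ except for measure at most $2\sigma/C$. Since $y^\beta$ is increasing and $3\le\beta+1\le3p$,
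$$Q_P(\sigma)\ge\int_{\sigma/2}^{\sigma(1-2/C)}y^\beta dy\ge\frac{\sigma^{\beta+1}}{3p}\Big(1-\frac{6p}C-\frac18\Big)\ge\frac{\sigma^{\beta+1}}{4p}.$$
By (6), the sum of $m_{ij}$ over the blocked sources is at most $4p\,T_jZ(\sigma)/\sigma^{\beta+1}$.

The horizons $T_j\le\sigma/C$ sum to at most $2\sigma/C$. Together they therefore account for at most $8pZ(\sigma)/(C\sigma^\beta)=Z(\sigma)/(24p\,\sigma^\beta)$ of the supply of the blocked sources. By Definition 5(ii), the rest of that supply is at most $\sum_{j:T_j>\sigma/C}m_j$. □

*Proof of Theorem 6.* Multiply the inequality of Lemma 16 by $p\sigma^{p-1}$ and integrate. Using $U\le\mu^*$ and then Corollary 15,
$$N_p\le\frac{p\langle Z\rangle}{24p}+C^pS_p+2^pN_p^*\le\frac{N_p}2+\big((8p)^p+(192p^2)^p\big)S_p+2^pN_p^* .$$
The coefficient of $S_p$ is at most $(200p^2)^p$. Since $N_p$ is finite, we may subtract $N_p/2$ from both sides, and the theorem follows. □

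## A Proofs from Section 3

*Proof of Lemma 3.* By Definition 2 and (1), almost every player satisfies
$$A=a_{v_0}(\theta_0)\le a_{v_1}(\theta_1)\le\dots\le a_t(\theta_h)=A .$$
So all of these values are equal.

Release, entry and exit times have densities. A set of times of measure zero is therefore met by a set of players of measure zero. So for almost every player and every $l$, we have $\theta_l>0$, the label $a_{v_l}$ is differentiable at $\theta_l$, and $X_{e_l}$ is differentiable at $\theta_{l-1}$ with the derivative given in Lemma 1. Almost every player also enters $e_l$ at a time when $f^+_{e_l}>0$. Thus $X'_{e_l}(\theta_{l-1})>0$.

The function $a_{v_l}\circ X_{e_l}-a_{v_{l-1}}$ is nonnegative by (1), and it vanishes at $\theta_{l-1}$. Its derivative there is zero, which gives $\alpha_{l-1}=\alpha_lX'_{e_l}(\theta_{l-1})$. Since $\alpha_h=1$, all the slopes are positive. It follows that $a_{v_l}(\theta)>A$ for $\theta>\theta_l$, and so $\lambda_{v_l}(A)=\theta_l$. □

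## B Proofs from Section 4

*Running time in Lemma 7.* We assume that capacities, delays and supplies are rational. Once $T_j\ge\sum_ed_e+M/\min_ec_e$, every path is $j$-short and the residual rates sum to at most $\min_ec_e$. That round serves all the remaining supply. The number of rounds is therefore polynomial in the input size.

For round $j$, build a graph with vertices $(v,x)$ for $v\in V$ and $x\in\{0,\dots,n\}$. Each edge $e=(v,w)$ has a copy from $(v,x)$ to $(w,x+\lfloor nd_e/T_j\rfloor)$ whenever the latter vertex exists. Maximize the flow from the vertices $(s_i,0)$ to the copies of $t$, subject to two constraints: at most $r_i/T_j$ is supplied at $(s_i,0)$, and the copies of $e$ together carry at most $c_e$. This is a linear program of polynomial size.

Every static flow that is feasible for round $j$ gives a solution of this program. Conversely, decompose a solution into paths, project them to $G$, and remove cycles. This gives a static flow on $j$-short paths with the same rates at the sources.

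The constraint matrix has entries $0$ and $\pm1$. If we take a basic optimal solution, each round multiplies the common denominator of the data by an integer whose length is polynomial in the size of the original input. All numbers thus keep polynomial length throughout. □
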